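\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\textnormal{cl}}
\newcommand{\scl}{\textnormal{scl}}
\newcommand{\area}{\textnormal{area}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\Fix}{\textnormal{Fix}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Chords and stable length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calegari's length inequality and spectral gap theorem for
stable commutator length in hyperbolic manifolds. A single explicit quasimorphism shows
that a closed geodesic of length $\ell$ in a complete hyperbolic $n$-manifold has stable
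commutator length at least $\ell/(12\ell+C_n)$, where $C_n$ depends only on $n$.
For a closed manifold, the same construction raises the lower bound on the first
accumulation point from $1/12$ to $1/6$.
\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic in a hyperbolic manifold $M$ can be measured geometrically, by its
length, or algebraically, by the stable commutator length of its conjugacy class in
$\pi_1(M)$. Recall that the {\em commutator length} $\cl(a)$ of a group element $a$ is the
least $k$ such that $a$ is a product of $k$ commutators, or $\infty$ if there is no such $k$.
Its {\em stable commutator length} is
$$\scl(a)=\liminf_{m\to\infty}\frac{\cl(a^m)}{m}.$$

Calegari \cite[Theorems C and D]{Calegari_length} proved that small stable commutator
length forces a geodesic to be short, uniformly over all complete hyperbolic manifolds of
a given dimension, and that for closed $M$ the first accumulation point $\delta_\infty$ of
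$\scl$ lies between $1/12$ and $1/2$. Here values are counted with multiplicity:
$\delta_\infty$ is the supremum of those $\delta$ for which only finitely many conjugacy
classes have $\scl\le\delta$.

His argument realizes a surface bounding a multiple of the geodesic as a pleated surface,
takes the thick-thin decomposition of that surface, and bounds the number and length of
the thick pieces of its boundary. This produces a long thin strip, to which the Margulis
lemma is applied. The treatment in \cite{Calegari_scl} and the adaptations by Chen--Heuer
\cite{Chen_Heuer,Chen_Heuer_orbifolds} also rest on pleated surfaces. Calegari--Fujiwara
\cite{Calegari_Fujiwara} extend the bounds on $\delta_\infty$ to torsion-free non-elementary
word-hyperbolic groups by means of Mineyev's flow space. They also obtain a gap from the
counting quasimorphisms of Epstein--Fujiwara \cite{Epstein_Fujiwara}, with constants that
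depend on the group.

In this paper both of Calegari's lower bounds come from one inequality, whose proof
involves no surfaces and no coarse geometry. Nor does it need homogenization or
Bavard's duality theorem \cite{Bavard}. Its geometric ingredients are the convexity
of the distance function, the bound $\pi$ on the area of a triangle, and the Margulis lemma.

\vskip 12pt

The paper is arranged as follows. In \S~\ref{background_section} we fix notation and
recall two standard facts. In \S~\ref{chord_section} we construct a quasimorphism by sliding a
chord of fixed length along a geodesic segment, and integrating a function of its two
endpoints. This bounds $\scl(a)$ from below, provided that no group element carries a chord
of the axis of $a$ close to an oppositely oriented chord. In \S~\ref{gap_section} we check this
condition, first for chords about one period long.

\begin{thmA}[Length inequality]
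Let $\mu$ be a Margulis constant in dimension $n\ge2$, and put $C_n=6\mu+16\pi/\mu$.
If $M$ is a complete hyperbolic $n$-manifold and $a\in\pi_1(M)$ is represented by a closed
geodesic of length $\ell$, then
$$\scl(a)\ge\frac{\ell}{12\ell+C_n}.$$
In particular, for every $\epsilon>0$, if $\scl(a)\le\epsilon/(12\epsilon+C_n)$ then
$\ell\le\epsilon$.
\end{thmA}

Letting $\ell\to\infty$ already gives $\delta_\infty\ge1/12$. But in a closed manifold half a
period is enough, and this doubles the constant.

\begin{thmB}[Spectral gap]
For every closed hyperbolic manifold of dimension at least $2$,
$$\frac16\le\delta_\infty\le\frac12.$$
\end{thmB}

\subsection{Sources of the method}

Our quasimorphism combines two classical constructions. One is the counting quasimorphism
of Brooks \cite{Brooks}, whose defect is estimated by cutting a tripod at its center.
Clay--Forester--Louwsma \cite{Clay_Forester_Louwsma} use counting quasimorphisms to obtain the
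constant $1/12$ for actions on trees. The other is that of Barge--Ghys \cite{Barge_Ghys}, who
integrate a $1$-form along geodesics and bound the defect by the area of a triangle.
Integrating more general antisymmetric functions is also an established idea; for related
constructions see Picaud \cite{Picaud}, Hamenst\"adt \cite{Hamenstadt} and
Carrasco--Rodriguez-Hertz \cite{Carrasco_RH}.

It is Calegari's idea to exclude long, oppositely oriented overlaps of axes by the
Margulis lemma, and our proof of $\delta_\infty\le1/2$ is a small variation on his.
The constant $1/6$ is the one Culler \cite{Culler} obtained for free groups.
What is added here is the choice of integrand, the defect estimate in
Lemma~\ref{triangle_lemma}, and a way to apply the Margulis lemma that needs only one
period of overlap and does not separate hyperbolic from parabolic cases.

\section{Quasimorphisms and the Margulis lemma}\label{background_section}

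\subsection{Quasimorphisms}

A function $\phi:G\to\R$ on a group is a {\em quasimorphism with defect at most $D$} if
$|\phi(g)+\phi(h)-\phi(gh)|\le D$ for all $g,h\in G$. It is {\em odd} if
$\phi(g^{-1})=-\phi(g)$ for all $g$.

\begin{lemma}\label{commutator_lemma}
If $\phi$ is an odd quasimorphism with defect at most $D$, where $D>0$, then
$\cl(g)\ge\phi(g)/4D$ for all $g\in G$.
\end{lemma}
\begin{proof}
A product of $k$ commutators is a product of $4k$ elements whose values under $\phi$
cancel in pairs. Each multiplication contributes an error of at most $D$.
\end{proof}

\subsection{The Margulis lemma}

From now on $M=\HH^n/G$, where $n\ge2$ and $G=\pi_1(M)$ is a discrete torsion-free group of
isometries, not necessarily orientation-preserving. Each nontrivial $g\in G$ is parabolic or
hyperbolic (that is, loxodromic). So its fixed set $\Fix(g)$ in the sphere at infinity has one or
two points, and $\Fix(g^k)=\Fix(g)$ for $k\ne0$.

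\begin{lemma}[Margulis]\label{Margulis_lemma}
There is $\mu>0$, depending only on $n$, such that if nontrivial elements $g,h\in G$ both
move a point $p\in\HH^n$ by less than $\mu$, then $\Fix(g)=\Fix(h)$.
\end{lemma}

The usual statement \cite[Chapter D]{Benedetti_Petronio} is that $\langle g,h\rangle$ is
virtually nilpotent. The form above follows, since some nontrivial element then commutes
with nonzero powers of both $g$ and $h$, and commuting nontrivial elements of $G$ have the
same fixed set.

\section{Chord quasimorphisms}\label{chord_section}

\subsection{Definition}

Give $\HH^n\times\HH^n$ the metric
$$\dist\big((x,y),(x',y')\big)=\max\{d(x,x'),d(y,y')\}.$$
Fix $L>0$ and a $K$-Lipschitz function $f:\HH^n\times\HH^n\to[-1,1]$ with
$f(y,x)=-f(x,y)$. If $\sigma$ is the unit speed geodesic from $x=\sigma(0)$ to $y$, we call the
pairs $(\sigma(t),\sigma(t+L))$ its {\em chords}, and define
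$$\Phi(x,y)=\int_0^{d(x,y)-L}f\big(\sigma(t),\sigma(t+L)\big)\,dt,$$
with $\Phi(x,y)=0$ if $d(x,y)\le L$.

Reversing a segment reverses its chords, so $\Phi(y,x)=-\Phi(x,y)$. Cutting it at a
point $p=\sigma(r)$ loses only chords with $r-L<t<r$, so
\begin{equation}\label{cut}
|\Phi(x,y)-\Phi(x,p)-\Phi(p,y)|\le L\qquad\text{for }p\in[x,y].
\end{equation}

\subsection{The defect}

\begin{lemma}\label{triangle_lemma}
For all $x_1,x_2,x_3\in\HH^n$,
$$|\Phi(x_1,x_2)+\Phi(x_2,x_3)+\Phi(x_3,x_1)|\le 3L+\pi K.$$
\end{lemma}
\begin{proof}
For collinear points this follows from \eqref{cut}. Otherwise the points span a
triangle $\Delta$ in a hyperbolic plane, with angle $\theta_i$ at $x_i$. Take indices mod $3$.
Define $r_i>0$ by $r_i+r_{i+1}=d(x_i,x_{i+1})$, and let $p_i\in[x_i,x_{i+1}]$ be the point at
distance $r_i$ from $x_i$. Cut each side at $p_i$. By \eqref{cut} and antisymmetry, the sum
in the statement is within $3L$ of
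$$\sum_i\big(\Phi(x_i,p_i)-\Phi(x_i,p_{i-1})\big).$$

The segments $[x_i,p_i]$ and $[x_i,p_{i-1}]$ are the radii bounding a circular sector $S_i$ of
radius $r_i$ and angle $\theta_i$. Their points at distance $t$ from $x_i$ are joined by a
circular arc of length $\theta_i\sinh t$, which increases with $t$. Hence the two chords that
end at these points are at most $\theta_i\sinh t$ apart, and
$$|\Phi(x_i,p_i)-\Phi(x_i,p_{i-1})|\le K\int_0^{r_i}\theta_i\sinh t\,dt=K\,\area(S_i).$$

The three disks with centers $x_i$ and radii $r_i$ are pairwise externally tangent, and any
two of them cover the side joining their centers. So the sectors have disjoint interiors,
and none crosses the opposite side of $\Delta$. Therefore
$\sum_i\area(S_i)\le\area(\Delta)\le\pi$.
\end{proof}

\subsection{The quasimorphism of a closed geodesic}

Let $a\in G$ be represented by a closed geodesic of length $\ell$. Parameterize its axis
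$\gamma:\R\to\HH^n$ by arclength, so that $a\gamma(t)=\gamma(t+\ell)$.

\begin{definition}
Let $L,\eta>0$. An element $c\in G$ is an {\em $(L,\eta)$-reversal} of $\gamma$ if there are
$s,t\in\R$ with
$$d\big(c\gamma(s),\gamma(t+L)\big)<\eta\quad\text{and}\quad
d\big(c\gamma(s+L),\gamma(t)\big)<\eta.$$
\end{definition}

\begin{lemma}\label{scl_lemma}
If $\gamma$ has no $(L,\eta)$-reversal, then
$$\scl(a)\ge\frac{\ell}{12L+8\pi/\eta}.$$
\end{lemma}
\begin{proof}
Let $A=\{(c\gamma(s),c\gamma(s+L)):c\in G,\ s\in\R\}$, and put
$$F(x,y)=\max\Big\{0,\ 1-\frac{\dist((x,y),A)}{\eta}\Big\},\qquad f(x,y)=F(x,y)-F(y,x).$$
The function $f$ is $G$-invariant, antisymmetric and $2/\eta$-Lipschitz, with values in
$[-1,1]$. The pair $(\gamma(t),\gamma(t+L))$ lies in $A$, while by hypothesis
$(\gamma(t+L),\gamma(t))$ is at distance at least $\eta$ from $A$. Thus $f=1$ on every chord
of $\gamma$.

Form $\Phi$ from $f$, and set $\phi(g)=\Phi(o,go)$ where $o=\gamma(0)$. Since $\Phi$ is
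$G$-invariant and antisymmetric, $\phi$ is odd. By Lemma~\ref{triangle_lemma} applied to
$o,go,gho$, it has defect at most $D=3L+2\pi/\eta$. For large $m$ we have
$\phi(a^m)=m\ell-L$, so $\cl(a^m)\ge(m\ell-L)/4D$ by Lemma~\ref{commutator_lemma}.
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{The length inequality and the spectral gap}\label{gap_section}

\subsection{Reversals}

We keep the notation $a,\ell,\gamma$, and first put a reversal in normal form.

\begin{lemma}\label{reversal_lemma}
Suppose $\gamma$ has an $(L,\eta)$-reversal, where $L\ge\eta$. Then, after translating the
parameter of $\gamma$, there are $c\in G$ and $r\in[0,\ell]$ such that
\begin{equation}\label{flip}
d\big(c\gamma(u),\gamma(r-u)\big)<\eta\qquad\text{for all }u\in[0,L].
\end{equation}
Moreover, $c$ fixes neither endpoint of $\gamma$. In particular $c\notin\langle a\rangle$.
\end{lemma}
\begin{proof}
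Let $c$ be a reversal. Translate the parameter so that $s=0$, and put $r=t+L$. Then
\eqref{flip} holds at $u=0$ and $u=L$, and hence in between, by convexity of the distance
function. Replacing $c$ by $a^kc$ replaces $r$ by $r+k\ell$, so we may take $r\in[0,\ell]$.

Suppose $c$ fixes an endpoint of $\gamma$. Let $\beta$ be the Busemann function of that
endpoint, with sign and additive constant chosen so that $\beta(\gamma(u))=u$. Then $\beta$ is
$1$-Lipschitz, and $\beta\circ c=\beta+\tau$ for a constant $\tau$. So \eqref{flip} gives
$|2u+\tau-r|<\eta$ at both $u=0$ and $u=L$, which contradicts $L\ge\eta$.
\end{proof}

\subsection{Length inequality}

A translation of the line is a product of two reflections. The next proof uses an
approximate form of this fact: $a=(ac)c^{-1}$, where $c$ and $ac$ nearly reflect two adjacent
segments of the axis.

\begin{thmA}[Length inequality]
Let $\mu$ be as in Lemma~\ref{Margulis_lemma}, and put $C_n=6\mu+16\pi/\mu$.
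If $M$ is a complete hyperbolic $n$-manifold and $a\in\pi_1(M)$ is represented by a closed
geodesic of length $\ell$, then
$$\scl(a)\ge\frac{\ell}{12\ell+C_n}.$$
In particular, for every $\epsilon>0$, if $\scl(a)\le\epsilon/(12\epsilon+C_n)$ then
$\ell\le\epsilon$.
\end{thmA}
\begin{proof}
Put $\eta=\mu/2$ and $L=\ell+\eta$, so that $12L+8\pi/\eta=12\ell+C_n$. By
Lemma~\ref{scl_lemma} it suffices to show that $\gamma$ has no $(L,\eta)$-reversal.
Suppose it has one, and take $c,r$ as in Lemma~\ref{reversal_lemma}. Evaluating
\eqref{flip} at $u=0,r,\ell$ shows that, up to errors less than $\eta$,
$$c\ \text{ exchanges }\gamma(0)\text{ and }\gamma(r),\qquad
ac\ \text{ exchanges }\gamma(r)\text{ and }\gamma(\ell).$$
Hence $c^2$ and $(ac)^2$ both move $\gamma(r)$ by less than $2\eta=\mu$. Both are nontrivial,
since $c\notin\langle a\rangle$ and $G$ is torsion-free. By Lemma~\ref{Margulis_lemma},
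$$\Fix(c)=\Fix(c^2)=\Fix((ac)^2)=\Fix(ac).$$
A point of this nonempty set is fixed by $a=(ac)c^{-1}$, so it is an endpoint of $\gamma$
fixed by $c$. This contradicts Lemma~\ref{reversal_lemma}.

The last assertion holds because $\ell/(12\ell+C_n)$ is strictly increasing in $\ell$.
\end{proof}

\begin{remark}
A hyperbolic manifold of finite volume has finitely many closed geodesics below any given
length. So for each $\delta<1/12$, Theorem A leaves only finitely many hyperbolic conjugacy
classes with $\scl\le\delta$. For cusped manifolds of arbitrary dimension,
\cite[\S~5.3]{Calegari_length} gives the constant $1/24$ and predicts $1/12$.
\end{remark}

\subsection{Spectral gap}

\begin{thmB}[Spectral gap]
For every closed hyperbolic manifold of dimension at least $2$,
$$\frac16\le\delta_\infty\le\frac12.$$
\end{thmB}
\begin{proof}
Let $\rho>0$ be the injectivity radius of $M$. Every nontrivial element of $G$ is hyperbolic
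and moves every point by at least $2\rho$. Given $a\ne1$, put $\eta=\rho$ and
$L=\ell/2\ge\eta$. If $\gamma$ had an $(L,\eta)$-reversal, then \eqref{flip} at $u=r/2$ would
give a nontrivial element moving $\gamma(r/2)$ by less than $\rho$. So there is none, and
Lemma~\ref{scl_lemma} gives
$$\scl(a)\ge\frac{\ell}{6\ell+8\pi/\rho}.$$
The right side tends to $1/6$ as $\ell\to\infty$, and only finitely many conjugacy classes have
length below a given bound. Thus $\delta_\infty\ge1/6$.

For the upper bound, recall that every commutator has $\scl\le1/2$ \cite{Culler}. Indeed, for
odd $m$ the permutations $x\mapsto x+1$ and $x\mapsto-x$ of $\Z/m\Z$ have an $m$-cycle as
their commutator. They therefore define an $m$-fold cover of the one-holed torus with
connected boundary. This cover has genus $(m+1)/2$, so $\cl([g,h]^m)\le(m+1)/2$ for all $g,h$.

Since $G$ is non-elementary, it contains a Schottky group, that is, a free subgroup
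$\langle g,h\rangle$ of rank $2$ whose orbit map to $\HH^n$ is a quasi-isometric embedding.
The word $[g^k,h]$ is cyclically reduced of length $2k+2$, so its translation length in
$\HH^n$ tends to infinity with $k$. These commutators thus lie in infinitely many
conjugacy classes of $G$, and $\delta_\infty\le1/2$.
\end{proof}

\end{document}
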